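\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\ab}{\bar\alpha_s}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\begin{document}

\begin{center}
{\LARGE\bf Exact Rapidity Correlations at Fixed Jet Multiplicity\\[2mm] in multi-Regge Kinematics}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Mueller-Navelet events with a fixed number of jets probe how QCD radiation fills a large rapidity interval $Y$. Their rapidity distributions are known analytically in the Chew-Pignotti model and in a collinear approximation to BFKL, and the two agree. We obtain them from the complete leading-logarithmic BFKL kernel. For one smooth jet threshold we diagonalize the evolution between jets and give the joint distribution of any number $N$ of inner jets, at any $Y$, as an explicit integral. It differs from the Chew-Pignotti distribution for all $N\ge1$ and $Y>0$. For a class of thresholds that includes the usual sharp $p_T$ cut, we prove that at large $Y$ the jets collect at the two ends of the interval. The jet-jet correlation function then takes a universal shape, and a normalized rapidity covariance, equal to $1/(N+2)$ in the Chew-Pignotti model, tends to its kinematic maximum of one.
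\end{abstract}

\section{Introduction}

One of the oldest questions about the strong interaction is how the products of a high energy collision share the available rapidity. Multiperipheral models answer it by decoupling the longitudinal from the transverse motion~\cite{CP,DeTar}. In Quantum Chromodynamics (QCD) the question can be asked about jets, and the natural framework is the BFKL resummation~\cite{BFKL}. A convenient sample consists of Mueller-Navelet events~\cite{MN} with two tagged jets, at rapidities $0$ and $Y$, and exactly $N$ jets between them.

Bethencourt de Le\'on, Chachamis and Sabio Vera~\cite{source,twin} computed the rapidity distributions and correlations of these events in the Chew-Pignotti model and showed that a collinear BFKL model gives the same normalized results. They suggested that the full BFKL predictions might be similar and left that problem open. The full kernel has been used in Monte Carlo studies at fixed multiplicity~\cite{ratios,shapes,order1,order2}. In the most recent one, ordered samples of independent rapidities still provide the analytic reference.

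Analytic work on resolved jets in the ladder~\cite{KLM,FSV,Webber,EW} has concentrated on jet rates, mostly to logarithmic accuracy in the resolution scale. Cutoffs on the exchanged momentum, rather than the emitted one, were treated in Refs.~\cite{CL,MFR}. The closest work on the mathematical side is that of Marchesini and Onofri~\cite{MO}. They solved a BFKL-like equation for heavy quark multiplicities in $e^+e^-$ annihilation with the Mehler-Fock transform, and found that its boundary changes the power in the diffusion prefactor from $-1/2$ to $-3/2$. We are not aware of an earlier analytic solution for the multi-jet rapidity distributions with the full kernel.

We order the inner jets as $0<y_1<\dots<y_N<Y$ and write $x_l=y_l/Y$. For $l>m$ the observables are
\begin{equation}
\rho_1(y_l)=\frac{1}{\sigma_{N+2}}\frac{d\sigma_{N+2}}{dy_l},\qquad
\rho_2(y_l,y_m)=\frac{1}{\sigma_{N+2}}\frac{d^2\sigma_{N+2}}{dy_l\,dy_m},\qquad
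{\cal R}=\frac{\rho_2(y_l,y_m)}{\rho_1(y_l)\rho_1(y_m)}-1 .
\label{obs}
\end{equation}
In the Chew-Pignotti model the joint density of the $y_l$ is constant, and the result of Refs.~\cite{source,twin} reads
\begin{equation}
1+{\cal R}^{\rm CP}=\frac{(N-m)!\,(l-1)!}{N!\,(l-m-1)!}\,
\frac{(x_l-x_m)^{l-m-1}}{x_l^{\,l-1}(1-x_m)^{N-m}} .
\label{RCP}
\end{equation}
Our aim is to find what replaces it when the leading-logarithmic kernel is kept in full. As in those references, we work at partonic level with a fixed coupling $\ab=\alpha_sN_c/\pi$.

In Section 2 we introduce a jet threshold in the ladder. In Section 3 we solve the problem at all $N$ and $Y$ for one smooth threshold, with the result in Eq.~(\ref{exact}). In Section 4 we study long intervals without jets for general thresholds, including a sharp cut. From this we derive in Section 5 the large $Y$ correlations, Eqs.~(\ref{Rlimit}) and (\ref{rlimit}). Section 6 contains our conclusions.

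\section{The BFKL Ladder with a Jet Threshold}

The gluon Green's function is $\la\vec k_A|e^{\tau H}|\vec k_B\ra$, where $\tau=\ab Y$ and
\begin{equation}
(Hf)(\vec k)=\int\frac{d^2k'}{\pi q^2}\left[f(\vec k')-\frac{k^2}{k'^2+q^2}f(\vec k)\right],\qquad \vec q=\vec k-\vec k' .
\label{kernel}
\end{equation}
Multiplied by $\pi^2\ab^2/(2k_A^2k_B^2)$, it gives $d\sigma/d^2k_Ad^2k_B$. The eigenfunctions of $H$ are $k^{-1+2i\nu}e^{in\theta}$, with eigenvalues
\begin{equation}
\chi_n(\nu)=2\psi(1)-\psi(a)-\psi(\bar a),\qquad a=\frac{1+|n|}{2}+i\nu .
\end{equation}
We write $\chi(\nu)\equiv\chi_0(\nu)=\omega-D\nu^2+O(\nu^4)$, with $\omega=4\ln2$ and $D=14\zeta(3)$.

Let $\vec b$ be the Fourier conjugate of $\vec k$. With an infrared regulator $\lambda\to0$, real emission multiplies by $2\psi(1)-\ln(\lambda^2b^2/4)$ and the virtual term by $-\ln(k^2/\lambda^2)$. This gives the known operator form~\cite{Lipatov}
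\begin{equation}
H=-\ln k^2-\ln b^2+2\psi(1)+2\ln2 ,
\label{logs}
\end{equation}
which is symmetric under $k\leftrightarrow b$. We measure momenta in units of a scale $\mu$ and set $z=b^2$. For functions that do not depend on the azimuth we use the scalar product $\la f|g\ra=\int_0^\infty dz\,\bar fg$, which in momentum space is $4\pi\int d^2k\,\bar fg$.

At leading-logarithmic accuracy every resolved gluon is a separate jet. Let $\ep(q)$ be the probability that a gluon of transverse momentum $q$ is counted as a jet. Jet emission is then a convolution with $\ep(q)/(\pi q^2)$, that is, a multiplication by
\begin{equation}
v(z)=2\int_0^\infty\frac{dq}{q}\,\ep(q)J_0(qb).
\label{v}
\end{equation}
As in Ref.~\cite{KLM}, we combine the unresolved gluons with the virtual corrections. The evolution between jets is generated by
\begin{equation}
H_\ep=H-v .
\end{equation}
The tagged jets have their own acceptances $\ep_{A,B}\ge0$, which define $v_{A,B}$ through Eq.~(\ref{v}). We introduce the gaps $t_j=\ab(y_{j+1}-y_j)$, with $y_0=0$ and $y_{N+1}=Y$, so that $t_0+\dots+t_N=\tau$. The term of $e^{\tau(H_\ep+v)}$ with $N$ insertions of $v$ gives
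\begin{equation}
\frac{d^N\sigma_{N+2}}{dy_1\cdots dy_N}=\frac{\pi^3\ab^{N+2}}{8\mu^2}\,G_N,\qquad
G_N=\la v_A|\,e^{t_0H_\ep}\,v\,e^{t_1H_\ep}\,v\cdots v\,e^{t_NH_\ep}|v_B\ra .
\label{chain}
\end{equation}
If $v$ commuted with $H_\ep$, then $G_N$ would depend only on $\tau$ and Eq.~(\ref{RCP}) would follow. This is what happens in the collinear model of Refs.~\cite{source,twin}, where the evolution between jets is multiplication by a number.

We consider all thresholds with $0\le\ep\le1$ such that $\ep(q)<1$ for $q$ below some $q_0>0$, $\ep(q)\to1$ at large $q$, and
\begin{equation}
|v-v_*|\le C(1+z)^{-3/4},\qquad |v_{A,B}|\le C\left[v_*+(1+z)^{-3/4}\right],\qquad v_*(z)\equiv\ln\Big(1+\frac1z\Big).
\label{class}
\end{equation}
Here and below $C$ is a constant that may change from line to line. We also require each of $\ep_{A,B}$ to exceed a positive constant on some interval. A sharp cut $\ep=\theta(q-Q_0)$ belongs to this class, since $v=2\int_{Q_0b}^\infty J_0(x)\,dx/x$ is $-\ln z+O(1)$ at small $z$ and $O(z^{-3/4})$ at large $z$. Unequal cuts and $p_T$ windows for the tagged jets are allowed for the same reason.

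We define the operators on finite sums of functions $e^{in\theta}g(\ln k)/k$ with $g$ a Schwartz function. This domain has the same form in $b$-space, because in the Mellin representation the Fourier transform is a reflection times a ratio of Gamma functions of unit modulus. We show in Section 3 that $H_*=H-v_*$ is essentially self-adjoint on it. The same then holds for $H_\ep$, which differs from $H_*$ by a bounded operator.

Two positivity properties will be needed. Since $H$ has the eigenfunction $1/k$ with eigenvalue $\omega$, we can eliminate the virtual term:
\begin{equation}
\big((\omega-H)f\big)(\vec k)=\int\frac{d^2k'}{\pi q^2}\left[\frac{k}{k'}f(\vec k)-f(\vec k')\right].
\end{equation}
This is the gain-loss form of Refs.~\cite{MO,Prygarin}. Adding $v$ and symmetrizing, as in the ground state representation of Ref.~\cite{FLS}, we find
\begin{align}
\int d^2k\,\bar f(\omega-H_\ep)f&=\frac12\int\frac{d^2k\,d^2k'}{kk'}\,\frac{1-\ep(q)}{\pi q^2}\,\big|kf(\vec k)-k'f(\vec k')\big|^2+\int d^2k\,U(k)|f|^2,\nonumber\\
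U(k)&=k\int\frac{d^2q}{\pi q^2}\frac{\ep(q)}{|\vec k-\vec q\,|}.
\label{hardy}
\end{align}
Hence $\omega-H_\ep\ge U>0$, and $U(k)/k$ is bounded away from zero on bounded sets. The form (\ref{hardy}) does not increase under $f\to|f|$. By the Beurling-Deny criterion~\cite{RS}, $e^{tH_\ep}$ therefore preserves positivity in momentum space, as a sum of cross sections should.

The same argument with $\ep=0$, together with the symmetry of Eq.~(\ref{logs}), shows that $e^{tH}$ preserves positivity in $b$-space. There $v_*\ge0$ and $v-v_*$ is bounded, so the Trotter product formula gives the pointwise bounds
\begin{equation}
|e^{tH_\ep}f|\le e^{Ct}e^{tH_*}|f|\le e^{Ct}e^{tH}|f|\qquad\text{in $b$-space}.
\label{dom}
\end{equation}

\section{An Exactly Solvable Threshold}

We now choose
\begin{equation}
\ep_*(q)=1-qK_1(q),
\label{epstar}
\end{equation}
which rises monotonically from $0$ to $1$ around $q\sim1$ and approaches $1$ exponentially. Its transform is $v_*$. Indeed, $v_*=\int_0^\infty ds\,(1-e^{-s})e^{-sz}/s$, and in momentum space this is $\int_0^\infty ds\,(1-e^{-s})e^{-q^2/4s}/(4\pi s^2)=\ep_*(q)/(\pi q^2)$. At small $b$ it agrees with a sharp cut at $Q_0=2e^{-\gamma_E}\mu\simeq1.12\,\mu$. From Eq.~(\ref{logs}),
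\begin{equation}
H_*=-\ln k^2-\ln(1+b^2)+2\psi(1)+2\ln2 .
\end{equation}

Consider the function $\Phi_{n\nu}=e^{in\theta}K_{2i\nu}(k)/k$. Up to a constant and the angular factor, the Fourier transform of $k^{2s}\Phi_{n\nu}$ is, for $s>-1/2$ (Ref.~\cite{GR}, 6.576.3),
\begin{equation}
\int_0^\infty dk\,k^{2s}K_{2i\nu}(k)J_{|n|}(kb)=\frac{4^s\,\Gamma(a+s)\Gamma(\bar a+s)}{2\,|n|!}\,b^{|n|}\,{}_2F_1(a+s,\bar a+s;|n|+1;-z).
\label{WS}
\end{equation}
Since $a+\bar a=|n|+1$, Euler's transformation states that
\begin{equation}
(1+z)^{s}\,{}_2F_1(a+s,\bar a+s;|n|+1;-z)=(1+z)^{-s}\,{}_2F_1(a-s,\bar a-s;|n|+1;-z).
\end{equation}
This combination is even in $s$, so its derivative vanishes at $s=0$. (Related identities are known for the fractional Laplacian in a ball~\cite{DKK}.) We multiply Eq.~(\ref{WS}) by $(1+z)^s$ and differentiate at $s=0$ to get
\begin{equation}
\left[\ln k^2+\ln(1+b^2)\right]\Phi_{n\nu}=\left[2\ln2+\psi(a)+\psi(\bar a)\right]\Phi_{n\nu},
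\qquad\text{i.e.}\qquad H_*\Phi_{n\nu}=\chi_n(\nu)\Phi_{n\nu}.
\end{equation}
The veto thus leaves all the BFKL eigenvalues unchanged and turns the powers into Macdonald functions.

These functions are complete for $\nu>0$, being the kernel of the Kontorovich-Lebedev transform~\cite{Lebedev}:
\begin{equation}
\frac{8}{\pi^2}\int_0^\infty d\nu\,\nu\sinh(2\pi\nu)K_{2i\nu}(k)K_{2i\nu}(k')=k\,\delta(k-k').
\end{equation}
Wave packets with a smooth profile of compact support in $\nu>0$ lie in the domain of Section 2. They form a core for multiplication by $\chi_n(\nu)$, which proves the essential self-adjointness used there. The Green's function with no resolved jet is therefore, in the sense of distributions,
\begin{equation}
\la\vec k|e^{tH_*}|\vec k'\ra=\frac{4}{\pi^3kk'}\sum_{n=-\infty}^\infty e^{in(\theta-\theta')}\int_0^\infty d\nu\,\nu\sinh(2\pi\nu)\,K_{2i\nu}(k)K_{2i\nu}(k')\,e^{t\chi_n(\nu)} .
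\end{equation}

Only $n=0$ contributes to Eq.~(\ref{chain}), and from now on all functions are independent of the azimuth. By Eq.~(\ref{WS}), the eigenfunctions in $b$-space are
\begin{equation}
\phi_\nu(z)=P_{-\frac12+i\nu}(1+2z)=\frac2\pi\cosh(\pi\nu)\int_0^\infty\frac{\cos(2\nu u)\,du}{\sqrt{z+\cosh^2u}} .
\label{mehler}
\end{equation}
They satisfy Legendre's equation and the Mehler-Fock completeness relation~\cite{Lebedev},
\begin{equation}
\partial_z\,z(1+z)\,\partial_z\phi_\nu=-\Big(\nu^2+\frac14\Big)\phi_\nu,\qquad
\int_0^\infty dm(\nu)\,|\phi_\nu\ra\la\phi_\nu|=1,\qquad dm(\nu)=2\nu\tanh(\pi\nu)\,d\nu .
\label{MF}
\end{equation}
These are also the eigenfunctions and eigenvalues of Ref.~\cite{MO}. At $n=0$ the vetoed BFKL equation is thus the equation solved there, with the angular variable of that paper equal to $1/(1+z)$.

To produce jets we need the matrix elements of $v_*$. We use Legendre's equation and integrate by parts with $z(1+z)\partial_zv_*=-1$. The boundary terms vanish, and we obtain
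\begin{equation}
\la v_*|\phi_\nu\ra=\frac{1}{\nu^2+\frac14},\qquad
(\nu'^2-\nu^2)\la\phi_\nu|v_*|\phi_{\nu'}\ra=I(\nu,\nu')-I(\nu',\nu),
\end{equation}
where $I(\nu,\nu')=\int_0^\infty dz\,\phi_{\nu'}\partial_z\phi_\nu$. Inserting Eq.~(\ref{mehler}) twice and integrating over $z$ gives
\begin{equation}
I(\nu,\nu')=-\frac{4}{\pi^2}\cosh\pi\nu\,\cosh\pi\nu'\int_0^\infty\!\!\int_0^\infty\frac{\cos(2\nu u)\cos(2\nu'u')\,du\,du'}{\cosh u\,(\cosh u+\cosh u')} .
\end{equation}
The two remaining integrals are standard Fourier transforms,
\begin{align}
\int_0^\infty\frac{\cos(2\nu'u')\,du'}{\cosh u+\cosh u'}&=\frac{\pi\sin(2\nu'u)}{\sinh u\,\sinh2\pi\nu'},\nonumber\\
\int_0^\infty\frac{\cos(2\nu u)\sin(2\nu'u)}{\cosh u\,\sinh u}\,du&=\frac{\pi}{2}\,\frac{\sinh\pi\nu'}{\cosh\pi\nu+\cosh\pi\nu'} .
\end{align}
Hence $I(\nu,\nu')=-\cosh\pi\nu/(\cosh\pi\nu+\cosh\pi\nu')$, and the emission vertex is elementary:
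\begin{equation}
V(\nu,\nu')\equiv\la\phi_\nu|v_*|\phi_{\nu'}\ra=\frac{\tanh\frac{\pi}{2}(\nu+\nu')}{\nu+\nu'}\;\frac{\tanh\frac{\pi}{2}(\nu-\nu')}{\nu-\nu'} .
\label{vertex}
\end{equation}

When all $N+2$ jets are defined by Eq.~(\ref{epstar}), we arrive at our first main result,
\begin{equation}
\boxed{\;\frac{d^N\sigma_{N+2}}{dy_1\cdots dy_N}=\frac{\pi^3\ab^{N+2}}{8\mu^2}\int_0^\infty\prod_{j=0}^N\left[dm(\nu_j)\,e^{\ab(y_{j+1}-y_j)\chi(\nu_j)}\right]
\frac{\prod_{j=1}^NV(\nu_{j-1},\nu_j)}{(\nu_0^2+\frac14)(\nu_N^2+\frac14)}\;}
\label{exact}
\end{equation}
for all $N\ge0$ and $Y\ge0$. Other acceptances for the tagged jets replace the two end factors by $\la v_A|\phi_{\nu_0}\ra$ and $\la\phi_{\nu_N}|v_B\ra$. To check convergence, we split the range of $\nu'$ at $\nu/2$ and $2\nu$ and find
\begin{equation}
\int_0^\infty dm(\nu')\,V(\nu,\nu')(1+\nu')^{-r}\le C(1+\nu)^{-r}\ln(2+\nu),\qquad 0<r<2 .
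\end{equation}
Iterating this with $r$ close to $2$ shows that Eq.~(\ref{exact}) converges absolutely. This remains true for vanishing gaps and after inserting any powers of $\chi(\nu_j)\sim-2\ln\nu_j$.

The unobserved rapidities can be integrated out in closed form. The gaps $t_i,\dots,t_j$, at fixed sum $s$, give the divided difference
\begin{equation}
E_{i,j}(s)=\sum_{r=i}^j e^{s\chi(\nu_r)}\prod_{\substack{r'=i\\ r'\ne r}}^{j}\frac{1}{\chi(\nu_r)-\chi(\nu_{r'})} .
\end{equation}
Let $\lla X\rra$ denote the integral in Eq.~(\ref{exact}) with $X$ in place of the product of exponentials. The single and double distributions are
\begin{align}
\rho_1(y_l)&=\ab\,\frac{\lla E_{0,l-1}(\tau x_l)\,E_{l,N}(\tau-\tau x_l)\rra}{\lla E_{0,N}(\tau)\rra},\\
\rho_2(y_l,y_m)&=\ab^2\,\frac{\lla E_{0,m-1}(\tau x_m)\,E_{m,l-1}(\tau x_l-\tau x_m)\,E_{l,N}(\tau-\tau x_l)\rra}{\lla E_{0,N}(\tau)\rra},
\end{align}
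and Eq.~(\ref{obs}) gives the exact correlation function. For $\tau\to0$ we have $E_{i,j}(s)\simeq s^{j-i}/(j-i)!$, and we recover Eq.~(\ref{RCP}).

The Chew-Pignotti joint distribution holds in that limit only. The integrand of Eq.~(\ref{exact}) is strictly positive, and $\partial^2\ln G_N/\partial t_i\partial t_j$ is the covariance matrix of the variables $\chi(\nu_j)$ with this weight. No nontrivial linear combination of these variables is constant, so the matrix is positive definite. The logarithm of the joint density is therefore a strictly convex function of $(y_1,\dots,y_N)$ for all $N\ge1$ and $Y>0$, whereas in the Chew-Pignotti model it is constant.

To see the size of the effect, we expand the case $N=2$ in $\tau$. At lowest order $G_2=\int dz\,v_*^4=24\zeta(4)$. The first correction is $\tau\la v_*|H_*|v_*^3\ra-t_1\Delta$, with $\Delta=\la v_*|H_*|v_*^3\ra-\la v_*^2|H_*|v_*^2\ra$. Terms local in $z$ cancel in $\Delta$, and the azimuthal average of the off-diagonal kernel is $1/|z-z'|$. We symmetrize in $z$ and $z'$, and denote the two values of $v_*$ by $\alpha$ and $\alpha+\beta$, with $\beta>0$. Then $dz\,dz'/|z-z'|=d\alpha\,d\beta\sum_{r,s\ge1}\min(r,s)\,e^{-r\alpha-s\beta}$, and
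\begin{equation}
\Delta=\int_{z<z'}\frac{dz\,dz'}{z'-z}\,\alpha(\alpha+\beta)\beta^2=\sum_{r,s\ge1}\min(r,s)\left(\frac{4}{r^3s^3}+\frac{6}{r^2s^4}\right)=6\zeta(2)\zeta(3)+5\zeta(5).
\end{equation}
The last step uses Euler's evaluation of the double sums of weight five. After normalization,
\begin{equation}
\rho_2(y_2,y_1)=\frac{2}{Y^2}\left[1-\frac{\Delta}{24\zeta(4)}\,\ab\Big(y_2-y_1-\frac Y3\Big)+O(\tau^2)\right],\qquad \frac{\Delta}{24\zeta(4)}\simeq0.656 .
\end{equation}
The two inner jets attract each other already at first order in $\ab Y$.

\section{Long Rapidity Intervals without Jets}

We return to a general threshold in the class of Section 2. Let
\begin{equation}
S(t)=e^{t(H_\ep-\omega)},\qquad w(z)=(1+z)^{-1/8},\qquad c=\frac12\Big(\frac{\pi}{D}\Big)^{3/2}.
\end{equation}
We will show that there is a real function $h\ne0$, with $wh\in L^2$, such that for $t\to\infty$
\begin{equation}
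wS(t)w=c\,t^{-3/2}\,|wh\ra\la wh|+O(t^{-5/2}),\qquad w\,\partial_tS(t)\,w=O(t^{-5/2})
\label{decay}
\end{equation}
in operator norm. We expand the resolvent at the edge of the spectrum, as is done for Schr\"odinger operators~\cite{JK}. The delicate point is to exclude a bound state or resonance at $\omega$, which would change the power of $t$.

For small $\kappa$ with ${\rm Re}\,\kappa>0$, the point $\chi(i\kappa)=\omega+D\kappa^2+\dots$ lies outside the spectrum. We define $F(\kappa)=w\,(\chi(i\kappa)-H_\ep)^{-1}w$. For the solvable threshold,
\begin{equation}
F_*(\kappa)=\int_{-\infty}^\infty d\nu\,\nu\tanh(\pi\nu)\,\frac{|w\phi_\nu\ra\la w\phi_\nu|}{\chi(i\kappa)-\chi(\nu)} .
\end{equation}
The standard bound $|\phi_\nu|\le C(1+z)^{-1/2+|{\rm Im}\,\nu|}\ln(2+z)$ makes $w\phi_\nu$ an analytic, even, $L^2$-valued function for $|{\rm Im}\,\nu|<1/8$. Any finite range of $\nu$ thus contributes a compact operator. The range $|\nu|>\Lambda$ has norm $O(1/\ln\Lambda)$, so $F_*$ is compact.

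We deform the contour near $\nu=0$ into a small fixed semicircle in the upper half plane, crossing the pole at $\nu=i\kappa$. The deformed integral is analytic and even in $\kappa$ near zero. The pole contributes $2\pi i\,\kappa\tan(\pi\kappa)/\chi'(i\kappa)$ times the integral kernel $w(z)\phi_{i\kappa}(z)\phi_{i\kappa}(z')w(z')$, which is analytic and odd. Hence $F_*$ continues analytically, as a compact operator, to a disc around $\kappa=0$, and
\begin{equation}
F_*'(0)=-\frac{\pi^2}{D}\,|w\phi_0\ra\la w\phi_0| .
\end{equation}

By Eq.~(\ref{class}), $H_\ep=H_*+wWw$ with $W=(v_*-v)/w^2$ bounded. For ${\rm Re}\,\kappa>0$ the resolvent identity gives
\begin{equation}
F=(1-F_*W)^{-1}F_*,\qquad (1-F_*W)^{-1}=1+FW .
\label{res}
\end{equation}
The analytic Fredholm theorem~\cite{RS} states that if $X(\kappa)$ is compact and analytic on a disc, and $1-X$ is invertible at one point, then $(1-X)^{-1}$ is meromorphic there. So $F$ has at worst a pole at $\kappa=0$. Now let $f$ be smooth and compactly supported in momentum space. For real $\kappa>0$, Eq.~(\ref{hardy}) implies
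\begin{equation}
0\le\la f/w|F(\kappa)|f/w\ra\le4\pi\int d^2k\,\frac{|f(k)|^2}{U(k)}<\infty ,
\end{equation}
uniformly in $\kappa$. The vectors $f/w$ form a dense subspace of $L^2$. The leading coefficient of a pole would have zero expectation value on all of them and would therefore vanish. It follows that $F$ is analytic at $\kappa=0$, and that Eq.~(\ref{res}) holds there too.

Differentiating Eq.~(\ref{res}) gives $F'=(1+FW)F_*'(1+WF)$, so that
\begin{equation}
F'(0)=-\frac{\pi^2}{D}\,|wh\ra\la wh|,\qquad wh\equiv\big(1+F(0)W\big)\,w\phi_0 .
\end{equation}
We have $h\ne0$ because $1+F(0)W$ is invertible. By Stone's formula, the spectral measure of $H_\ep$ between two factors of $w$ has no atom at $\omega$, and its density at a nearby point $E=\chi(\nu)$ is
\begin{equation}
\frac{F(-i\nu)-F(i\nu)}{2\pi i}=\frac{\pi\nu}{D}\,|wh\ra\la wh|+O(\nu^3).
\end{equation}
The rest of the spectrum gives an exponentially small contribution to $S(t)$ and to its derivative. Using $|dE|=2D\nu\,(1+O(\nu^2))\,d\nu$ and $\int_0^\infty2\pi\nu^2e^{-Dt\nu^2}d\nu=c\,t^{-3/2}$, we obtain Eq.~(\ref{decay}).

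We next insert this result in the chain (\ref{chain}). Some care is needed because $v$ is logarithmically singular at $z=0$. We use the $b$-space norms $\|f\|_{(\eta)}=\sup_z|f(z)|/(1+z^{-\eta})$, and first show that
\begin{equation}
\|S(1)g\|_{(\gamma)}\le C\,\|wg\|_{L^2},\qquad 0<\gamma\le\tfrac14 .
\label{smooth}
\end{equation}
Split $g=g_<+g_>$ at $z=1$ and apply Eq.~(\ref{dom}) to each part. Since $|\phi_\nu|\le1$ for real $\nu$ and $\int dm\,e^{2\chi}<\infty$, the Cauchy-Schwarz inequality gives $e^{H_*}|g_<|\le C\|wg\|_{L^2}$. For the other part we have $\|z^{\gamma-1/2}g_>\|_{L^2}\le C\|wg\|_{L^2}$, so $|g_>|$ has square integrable Mellin coefficients in the powers $z^{-\gamma-i\nu}$. The operator $e^H$ multiplies them by $\exp[2\psi(1)-\psi(\gamma+i\nu)-\psi(1-\gamma-i\nu)]$, which is bounded and $O(\nu^{-2})$. The same inequality then gives $e^H|g_>|\le Cz^{-\gamma}\|wg\|_{L^2}$, and Eq.~(\ref{smooth}) follows.

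Let $u$ be any of $v,v_A,v_B$, and let $0<\eta\le1/8$. From Eq.~(\ref{class}),
\begin{equation}
|uf|\le C\|f\|_{(\eta)}\min\big(z^{-2\eta},z^{-3/4}\big),\qquad\text{hence}\qquad \|uf/w\|_{L^2}\le C\|f\|_{(\eta)} .
\label{uf}
\end{equation}
For $t\le2$ we bound $S(t)uf$ with Eq.~(\ref{dom}), since $z^{-2\eta}$ is an eigenfunction of $H$. For $t\ge2$ we apply Eq.~(\ref{smooth}) to $g=S(t-1)uf$ and use Eq.~(\ref{decay}). The result is
\begin{equation}
\|S(t)uf\|_{(2\eta)}\le\frac{C\,\|f\|_{(\eta)}}{(1+t)^{3/2}},\qquad
\lim_{t\to\infty}\big\|t^{3/2}S(t)uf-c\,h\,\la h|uf\ra\big\|_{(2\eta)}=0 .
\label{step}
\end{equation}
For the second statement, Eq.~(\ref{smooth}) shows that the limit exists in this norm, and Eq.~(\ref{decay}) identifies it.

We apply Eq.~(\ref{step}) $N$ times from the right of Eq.~(\ref{chain}), starting with $f=1$, $u=v_B$ and $\eta=2^{-N-3}$. For the remaining factor $S(t_0)$ we use Eqs.~(\ref{decay}) and (\ref{uf}). This gives, for all $t_j\ge0$,
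\begin{equation}
0\le e^{-\omega\tau}G_N\le C\prod_{j=0}^N(1+t_j)^{-3/2}.
\label{bound}
\end{equation}
The same steps show that when any subset of the gaps tends to infinity, with the others fixed, each long gap factorizes according to
\begin{equation}
t_j^{3/2}S(t_j)\;\longrightarrow\;c\,|h\ra\la h| .
\label{fact}
\end{equation}

It remains to check that the resulting overlaps with $h$ do not vanish. In the rest of this section ``positive'' means non-negative in momentum space, and a ``bump'' is a positive smooth function of compact support in that space. For positive $f,g\in wL^2$ we have $\la f|S(t)|g\ra\ge0$, and so $\la f|h\ra\la h|g\ra\ge0$. Bumps span a dense subspace of $wL^2$. We can therefore fix the sign of $h$ so that $\la h|f\ra\ge0$ for every positive $f$, and $h$ is then a nonzero positive measure in momentum space.

This measure has full support. Suppose that the largest open set ${\cal O}$ on which it vanishes is not empty. Take a bump $f$ supported in ${\cal O}\setminus\{0\}$, and a bump $\xi\le1$ supported in ${\cal O}$ that equals one on the support of $f$. The function $g=(H_\ep-\omega)f$ is smooth in momentum space and lies in $wL^2$, by Eq.~(\ref{logs}). The second estimate in Eq.~(\ref{decay}) gives $\la h|g\ra=0$, and hence $\la h|(1-\xi)g\ra=0$. Outside the support of $f$,
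\begin{equation}
g(\vec k)=\int d^2k'\,\frac{1-\ep(q)}{\pi q^2}f(\vec k')\ge0,
\end{equation}
with strict inequality at distances less than $q_0$ from a point where $f>0$. So $h$ vanishes near all such $\vec k$ as well. Thus ${\cal O}$ contains its own $q_0$-neighbourhood and is the whole plane, which contradicts $h\ne0$.

We conclude that $\la h|f\ra>0$ for every positive $f\in wL^2$ that exceeds a nonzero bump. This is the case for $v_A$ and $v_B$ by assumption. It is also the case after every jet emission. Indeed, $\ep(q)/(\pi q^2)$ exceeds a bump, and the convolution of a bump with a nonzero positive function or measure is continuous and nonzero. Since $S(t)$ is injective and preserves positivity, all the overlaps produced by Eq.~(\ref{fact}) are strictly positive.

\section{Correlations in BFKL at Large Rapidity}

With $T=\int_0^\infty S(t)\,dt$, we define the weights
\begin{equation}
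A_j=\la v_A|(Tv)^j|h\ra,\qquad B_j=\la v_B|(Tv)^j|h\ra,\qquad M_j=\la h|v\,(Tv)^{j-1}|h\ra .
\end{equation}
They describe a cluster of $j$ jets close to the tagged jet $A$, close to the tagged jet $B$, and far from both. By Section 4 they are finite and strictly positive. For the solvable threshold $h=\phi_0$ and $T=1/(\omega-\chi(\nu))$, so they are explicit integrals of the vertex (\ref{vertex}). For example, $A_0=B_0=4$ and $M_1=\pi^2/4$. We will need the sums
\begin{gather}
Z=\sum_{j=0}^NA_jB_{N-j},\qquad
Z_l=\sum_{0\le i<l\le j\le N}A_iM_{j-i}B_{N-j},\nonumber\\
Z_{lm}=\sum_{0\le i<m\le j<l\le r\le N}A_iM_{j-i}M_{r-j}B_{N-r}.
\end{gather}
Below, $N$ is fixed and $\simeq$ means that the ratio of the two sides tends to one as $\tau\to\infty$.

To find the cross section, we divide the integration region according to which gap $t_j$ is the largest, and use the other $N$ gaps as variables. Since $t_j\ge\tau/(N+1)$, Eq.~(\ref{bound}) bounds $\tau^{3/2}e^{-\omega\tau}G_N$ by the integrable function $C\prod_{i\ne j}(1+t_i)^{-3/2}$. Dominated convergence and Eq.~(\ref{fact}) then give
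\begin{equation}
\sigma_{N+2}\simeq\frac{\pi^3\ab^2}{8\mu^2}\,c\,Z\,\frac{e^{\omega\tau}}{\tau^{3/2}} .
\label{sigma}
\end{equation}
Every multiplicity has the same dependence on $Y$, in contrast with the Chew-Pignotti factor $Y^N/N!$.

The same argument shows that the largest gap is the $j$-th with limiting probability $p_j=A_jB_{N-j}/Z>0$, and that the joint distribution of the other gaps converges to a normalized limit. In such an event $j$ jets stay at a finite distance from one tagged jet, and $N-j$ at a finite distance from the other. This is an instance of the single large jump familiar from sums of heavy-tailed variables~\cite{FKZ}. For $N\ge1$, the probability that all gaps but one are shorter than $\sqrt\tau$ tends to one in BFKL and to zero in the Chew-Pignotti model. The total variation distance between the two joint distributions therefore tends to its maximum value of one.

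Fixing $0<x_l<1$ divides the gaps into two blocks, each with a fixed sum of order $\tau$. Fixing also $0<x_m<x_l$ divides them into three. We single out the largest gap in each block and repeat the argument, which gives
\begin{align}
Y\rho_1(y_l)&\simeq\frac{c}{\sqrt\tau}\,\frac{Z_l}{Z}\,\big[x_l(1-x_l)\big]^{-3/2},\\
Y^2\rho_2(y_l,y_m)&\simeq\frac{c^2}{\tau}\,\frac{Z_{lm}}{Z}\,\big[x_m(x_l-x_m)(1-x_l)\big]^{-3/2}.
\end{align}
The powers of $\tau$ cancel in the correlation function, and we obtain our second main result,
\begin{equation}
\boxed{\;\lim_{Y\to\infty}\big(1+{\cal R}\big)=\frac{Z\,Z_{lm}}{Z_lZ_m}\left[\frac{x_l(1-x_m)}{x_l-x_m}\right]^{3/2},\qquad 0<x_m<x_l<1 .\;}
\label{Rlimit}
\end{equation}
The multiplicity, the ranks $l,m$ and the jet thresholds enter only through the positive constant in front. The shape is the same in all cases, and it is qualitatively different from Eq.~(\ref{RCP}). For $l>m+1$, for instance, $1+{\cal R}^{\rm CP}$ vanishes as the two jets approach each other, while Eq.~(\ref{Rlimit}) grows like $(x_l-x_m)^{-3/2}$.

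An integrated correlation removes the remaining constant. For $l>m$ we define
\begin{equation}
r_{lm}=\frac{\la y_ly_m\ra-\la y_l\ra\la y_m\ra}{\la y_m\ra\,\la Y-y_l\ra}=1-\frac{\la y_m(Y-y_l)\ra}{\la y_m\ra\,\la Y-y_l\ra}\le1,
\end{equation}
where the averages are over events with given $N$ and $Y$. Note that $\ab^2\,y_m(Y-y_l)=\sum_{i<m}\sum_{j\ge l}t_it_j$ contains only products of different gaps. In the Chew-Pignotti model $\la t_i\ra=\tau/(N+1)$ and $\la t_it_j\ra=\tau^2/[(N+1)(N+2)]$ for $i\ne j$.

In BFKL, $\la x_m\ra\to\sum_{j<m}p_j$ and $\la1-x_l\ra\to\sum_{j\ge l}p_j$, and both limits are positive. In each product $t_it_j$ at least one gap is not the largest, and the other is at most $\tau$. Equations (\ref{bound}) and (\ref{sigma}) then give
\begin{equation}
\la t_it_j\ra\le C\tau\int_0^\tau\frac{t\,dt}{(1+t)^{3/2}}=O(\tau^{3/2}).
\end{equation}
Therefore, for every pair of inner jets and every threshold in our class,
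\begin{equation}
\boxed{\;r_{lm}^{\rm CP}=\frac{1}{N+2},\qquad r_{lm}^{\rm BFKL}=1-O\big((\ab Y)^{-1/2}\big).\;}
\label{rlimit}
\end{equation}
For the multiplicity $5+2$ studied in Ref.~\cite{source}, the two limiting values differ by a factor of seven.

\section{Conclusions}

We have extended the fixed multiplicity analysis of Refs.~\cite{source,twin} from a collinear model to the complete leading-logarithmic BFKL kernel. With the smooth threshold of Eq.~(\ref{epstar}) the problem is exactly solvable, and Eq.~(\ref{exact}) contains all the rapidity distributions for any $N$ and $Y$. The Chew-Pignotti model is its limit $\ab Y\to0$. In the opposite limit, which we have established also for a sharp $p_T$ cut, a single interval without resolved jets takes almost all of the rapidity. The correlations are then given by Eqs.~(\ref{Rlimit}) and (\ref{rlimit}). The agreement found in the collinear model thus does not extend to the full kernel, in which jet emission does not commute with the evolution between jets.

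These results hold at partonic level and fixed coupling. For a sharp cut we have the large $Y$ behaviour but no closed form at finite $Y$, and we have not determined how closely the limit is approached at LHC rapidities. Physically, the ladder avoids emitting jets in the long interval by diffusing to transverse momenta below the threshold. We therefore expect the running of the coupling and non-perturbative effects to modify the picture at very large $Y$. These effects, together with parton densities and next-to-leading corrections, have to be included before a comparison with data. In the meantime, Eq.~(\ref{exact}) provides an exact test for leading-logarithmic BFKL event generators, since it only requires counting each gluon as a jet with probability $\ep_*(q)$.

\begin{thebibliography}{99}

\bibitem{CP} G.~F.~Chew, A.~Pignotti, Phys. Rev. \textbf{176}, 2112 (1968).

\bibitem{DeTar} C.~E.~DeTar, Phys. Rev. D \textbf{3}, 128 (1971).

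\bibitem{BFKL} E.~A.~Kuraev, L.~N.~Lipatov, V.~S.~Fadin, Sov. Phys. JETP \textbf{45}, 199 (1977); I.~I.~Balitsky, L.~N.~Lipatov, Sov. J. Nucl. Phys. \textbf{28}, 822 (1978).

\bibitem{MN} A.~H.~Mueller, H.~Navelet, Nucl. Phys. B \textbf{282}, 727 (1987).

\bibitem{source} N.~Bethencourt de Le\'on, G.~Chachamis, A.~Sabio Vera, ``Two-particle Correlations in multi-Regge Kinematics,'' arXiv:2112.13794.

\bibitem{twin} N.~Bethencourt de Le\'on, G.~Chachamis, A.~Sabio Vera, Nucl. Phys. B \textbf{971}, 115518 (2021) [arXiv:2012.09664].

\bibitem{ratios} N.~Bethencourt de Le\'on, G.~Chachamis, A.~Sabio Vera, Eur. Phys. J. C \textbf{81}, 1019 (2021) [arXiv:2106.11255].

\bibitem{shapes} C.~Baldenegro \textit{et al.}, ``Multijet event shape variables for Mueller Navelet jet topologies,'' arXiv:2406.10681.

\bibitem{order1} G.~Chachamis \textit{et al.}, ``Order statistics for multijet events,'' arXiv:2512.11697.

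\bibitem{order2} S.~Cerci, G.~Chachamis, A.~Sabio Vera, Z.~S.~Demiroglu, D.~Sunar Cerci, D.~Vaccaro, ``Phenomenological investigation of order statistics for multi-jet events,'' arXiv:2611.07838.

\bibitem{KLM} J.~Kwieci\'nski, C.~A.~M.~Lewis, A.~D.~Martin, Phys. Rev. D \textbf{54}, 6664 (1996) [hep-ph/9606375].

\bibitem{FSV} J.~R.~Forshaw, A.~Sabio Vera, Phys. Lett. B \textbf{440}, 141 (1998) [hep-ph/9806394].

\bibitem{Webber} B.~R.~Webber, Phys. Lett. B \textbf{444}, 81 (1998) [hep-ph/9810286].

\bibitem{EW} C.~Ewerz, B.~R.~Webber, ``Jet Rates at Small $x$ to Single-Logarithmic Accuracy,'' hep-ph/9904244.

\bibitem{CL} J.~C.~Collins, P.~V.~Landshoff, Phys. Lett. B \textbf{276}, 196 (1992).

\bibitem{MFR} M.~F.~McDermott, J.~R.~Forshaw, G.~G.~Ross, ``An analytic solution of the BFKL equation with momentum cutoffs,'' hep-ph/9501311.

\bibitem{MO} G.~Marchesini, E.~Onofri, ``Exact solution of BFKL equation in jet-physics,'' JHEP \textbf{07}, 031 (2004) [hep-ph/0404242].

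\bibitem{Lipatov} L.~N.~Lipatov, Phys. Rept. \textbf{286}, 131 (1997).

\bibitem{Prygarin} A.~Prygarin, C.~C.~Madjuogang Sandeu, K.~Shekh Yusuf, ``Forward BFKL evolution at fixed coupling as a random walk, and the loss of its probability law at fixed next-to-leading order,'' arXiv:2609.18269.

\bibitem{FLS} R.~L.~Frank, E.~H.~Lieb, R.~Seiringer, J. Amer. Math. Soc. \textbf{21}, 925 (2008).

\bibitem{RS} M.~Reed, B.~Simon, \textit{Methods of Modern Mathematical Physics}, Vols. I and IV (Academic Press), Theorems VI.14, VII.13, VIII.31 and XIII.50.

\bibitem{GR} I.~S.~Gradshteyn, I.~M.~Ryzhik, \textit{Table of Integrals, Series, and Products} (Academic Press).

\bibitem{DKK} B.~Dyda, A.~Kuznetsov, M.~Kwa\'snicki, Constr. Approx. \textbf{45}, 427 (2017).

\bibitem{Lebedev} N.~N.~Lebedev, \textit{Special Functions and Their Applications} (Dover, 1972).

\bibitem{JK} A.~Jensen, T.~Kato, Duke Math. J. \textbf{46}, 583 (1979).

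\bibitem{FKZ} S.~Foss, D.~Korshunov, S.~Zachary, \textit{An Introduction to Heavy-Tailed and Subexponential Distributions} (Springer, 2011).

\end{thebibliography}
\end{document}
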